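\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dS}{d\text{-}\Sigma}

\begin{document}

\title{Index Sets of Abelian $p$-Groups of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calvert, Harizanov, Knight, and Miller calculated the index sets of the
computable reduced Abelian $p$-groups of length less than $\omega^2$. We
consider all lengths, and we allow divisible parts. For every countably
infinite Abelian $p$-group we find a Scott sentence of optimal form. The forms
that occur are $\Pi_\gamma$ and $\dS_\gamma$ for successor $\gamma\geq2$. For a
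computable group of computable length, the index set is $m$-complete at the
matching level, provided that Khisamiev's functions can be chosen uniformly.
Without this proviso the conclusion fails, for reduced groups, at every
computable length from $\omega^2$ on. In particular, there is a computable
reduced group whose index set is $m$-complete $\Pi^0_\omega$, although no
$\Sigma_{\omega+1}$ sentence distinguishes it from the other computable groups.
\end{abstract}

\section{Introduction}

The difficulty of recognizing a computable structure $\A$ is measured by its
\emph{index set} $I(\A)$, which consists of the indices of programs deciding the
atomic diagram of a copy of $\A$. The difficulty of describing $\A$ is measured
by its \emph{Scott sentences}, the $L_{\omega_1\omega}$ sentences that determine
$\A$ among countable structures. The simplest form of such a sentence is the
\emph{Scott complexity} of $\A$ \cite{AGHT}. The forms considered are
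$\Sigma_\gamma$, $\Pi_\gamma$, and their conjunction $\dS_\gamma$. For a form
$\Gamma$, we write $\Gamma^0$ for the corresponding class in the
hyperarithmetical hierarchy. A computable $\Gamma$ Scott sentence puts $I(\A)$
in $\Gamma^0$.

Calvert, Harizanov, Knight, and Miller \cite{CHKM} proposed that a best
description of $\A$ gives the exact complexity of $I(\A)$. They confirmed this
for all computable reduced Abelian $p$-groups of length less than $\omega^2$
\cite[Theorem 5.15]{CHKM}. For longer groups, they showed that the index set is
not arithmetical. We ask how far their calculation extends.

Throughout, \emph{group} means countable Abelian $p$-group, not necessarily
reduced. We write $G^\beta$ for $p^{\omega\beta}G$.

\begin{dfn}\label{table}
For a group $\A$, let $\alpha=\alpha(\A)$ be least such that $\A^\alpha$ is the
direct sum of a bounded group and a divisible group. We call $\C=\A^\alpha$ the
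\emph{top} of $\A$. Write $\C$ as a direct sum of $c_i$ copies of
$\mathbb{Z}_{p^{i+1}}$, for $i<\omega$, and $c_\omega$ copies of
$\mathbb{Z}_{p^\infty}$. The form $\Gamma(\A)$ is given by the following table,
in which $i,j\leq\omega$.
\begin{center}
\begin{tabular}{cll}
Case & Top & $\Gamma(\A)$\\ \hline
1 & $\C=0$ & $\Pi_{2\alpha+1}$\\
2 & $\C$ is finite and nonzero & $\dS_{2\alpha+1}$\\
3 & $\C$ is infinite, with no $i<j$ such that $c_i>0$, $c_j=\infty$ & $\Pi_{2\alpha+2}$\\
4 & just one $c_j$ is infinite, and $c_i>0$ for some $i<j$ & $\dS_{2\alpha+2}$\\
5 & at least two of the $c_j$ are infinite & $\Pi_{2\alpha+3}$
\end{tabular}
\end{center}
\end{dfn}

For reduced groups with $\alpha$ finite, these are the forms found in
\cite{CHKM}. We prove the following for infinite groups $\A$.

\begin{enumerate}
\item The Scott complexity of $\A$ is always $\Gamma(\A)$ (Theorem~\ref{scott}).

\item If $\A$ is computable and \emph{uniform} (Definition~\ref{uniform}), then
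$I(\A)$ is $m$-complete $\Gamma^0(\A)$ (Theorem~\ref{index}). Uniform groups
exist at all computable lengths, and they include the groups treated in
\cite{CHKM}. When $\alpha(\A)$ is finite, we calculate $I(\A)$ for every
computable $\A$, reduced or not (Theorem~\ref{finite}).

\item Uniformity cannot be omitted. For every infinite computable $\alpha$ and
every top, there is a computable group whose index set is $m$-complete exactly
one level below the entry in the table (Theorem~\ref{drop}).
\end{enumerate}

Thus the table gives the index sets of all infinite computable reduced groups
of a given computable length if and only if that length is less than $\omega^2$.

\begin{ex}
Every reduced group of length $\omega^2$ has Scott complexity $\Pi_{\omega+1}$.
If all its Ulm invariants are infinite, then its index set is $m$-complete
$\Pi^0_{\omega+1}$. By changing finitely many invariants to $0$ in each block
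$[\omega n,\omega(n+1))$, we obtain a computable group whose index set is
$m$-complete $\Pi^0_\omega$.
\end{ex}

We turn to earlier work. Barker \cite{B} analyzed the back-and-forth relations
in reduced groups. Calvert \cite{C} calculated the isomorphism problem for
reduced groups of bounded computable length. Alvir, Csima, and MacLean
\cite{ACM} gave upper bounds on the Scott complexity of reduced groups, and
showed that these are exact at limit lengths and in certain other cases.
Gonzalez, Rossegger, and Turetsky \cite{GRT} asked which Scott complexities
other than $\Pi_\gamma$ are attained by Abelian $p$-groups.
Theorem~\ref{scott} answers this.

Khisamiev \cite{Kh} characterized the computable reduced groups of length less
than $\omega^2$ by means of limitwise monotonic functions. Ash, Knight, and
Oates \cite{AKO} gave a treatment using trees, and Section~3 carries their
method through the computable ordinals. Downey, Melnikov, and Ng \cite{DMN}
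showed that at length $\omega^2$ the functions need not be uniform. Their
theorem is the closest predecessor of our third result. We need a stronger
failure of uniformity, one that simplifies $G^\omega$ in \emph{every} computable
group $G$ with the given invariants.

Knight and McCoy \cite{KM} found a subgroup of $\mathbb{Q}$ with a $\dS^0_2$
index set and no computable $\dS_2$ Scott sentence. In our example the mismatch
remains even if we allow noncomputable sentences and ask only that they identify
the group among computable structures (Corollary~\ref{pseudo}). For the
separate question of how much is lost by requiring a Scott sentence to be
computable, see \cite{ACH}, \cite{AGZ}.

Section 2 contains background. In Section 3 we build groups with prescribed
invariants. The first two results are proved in Section 4, and the third in
Section 5.

\section{Preliminaries}

\subsection{Ulm invariants and oracles}

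Let $G_\gamma=p^\gamma G$. The \emph{height} $h(x)$ is the $\gamma$ such that
$x\in G_\gamma-G_{\gamma+1}$, or $\infty$ if there is none. The Ulm invariant
$u_\gamma(G)\in\omega\cup\{\infty\}$ is the dimension of
$G_\gamma[p]/G_{\gamma+1}[p]$. Equivalently, it is the dimension of the kernel of
\begin{equation}\label{kernel}
p:G_\gamma/G_{\gamma+1}\longrightarrow G_{\gamma+1}/G_{\gamma+2}.
\end{equation}
In particular,
\begin{equation}\label{gap}
\text{if $h(z)=\gamma$ and $h(pz)>\gamma+1$, then $u_\gamma(G)>0$.}
\end{equation}
By Ulm's Theorem \cite{Kap}, a group is determined by its Ulm invariants and the
rank of its divisible part. So for any $\alpha$, the group $G$ is determined by
$G^\alpha$ and the invariants below $\omega\alpha$. If $\beta<\alpha(G)$, then
$u_{\omega\beta+r}(G)>0$ for infinitely many $r<\omega$.

We follow \cite{AK} for computable infinitary formulas and the hyperarithmetical
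hierarchy, and we identify ordinals with notations below a fixed one. Let
$X_0=\emptyset$ and $X_{\beta+1}=X_\beta''$. For limit $\lambda$, let
$Z_\lambda=\bigoplus_{\beta<\lambda}X_\beta$ and $X_\lambda=Z_\lambda'$. For
$1\leq k<\omega$,
\begin{equation}\label{levels}
\Sigma^0_k(X_\beta)=\Sigma^0_{2\beta+k},\qquad
\Sigma^0_k(Z_\lambda)=\Sigma^0_{\lambda+(k-1)}.
\end{equation}
Recall that $2\lambda=\lambda$. The subgroup $G^\beta$ is defined by a
computable $\Pi_{2\beta}$ formula \cite{B}. For computable $G$, it is therefore
$X_\beta$-computable, uniformly in $\beta$ and an index for $G$.

\begin{dfn}\label{uniform}
Let $\alpha$ be computable. A function $u:\omega\alpha\to\omega\cup\{\infty\}$
is \emph{uniform} if the following hold, uniformly in $\beta<\alpha$.
\begin{enumerate}
\item[(a)] The set $\{(r,t):u(\omega\beta+r)>t\}$ is $\Sigma^0_2(X_\beta)$.
\item[(b)] There is an $X_\beta$-computable function $f_\beta(n,s)$,
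nondecreasing in $s$, with a finite limit $f_\beta(n)\geq n$ such that
$u(\omega\beta+f_\beta(n))>0$.
\end{enumerate}
A computable group $\A$ is \emph{uniform} if $\alpha(\A)$ is computable and its
Ulm sequence below $\omega\alpha(\A)$ is uniform.
\end{dfn}

For finite $\alpha$, these are Khisamiev's conditions. For a computable group,
(a) is automatic, and (b) holds if, for instance, $\{\gamma:u_\gamma(\A)>0\}$ is
c.e.

We often use \emph{unique witnesses}: a $\Sigma^0_2(X)$ condition on $x$ can be
put effectively in the form $\exists w\,P(x,w)$, where $P$ is $\Pi^0_1(X)$ and
each $x$ has at most one witness $w$.

\subsection{Trees}

A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial
segments. Nodes have their usual ranks, with rank $\infty$ for nodes on infinite
paths. Let $T^\beta$ consist of the root and the nodes of rank at least
$\omega\beta$. To \emph{attach} a tree at a node $x$, we identify its root with
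$x$ and give its other nodes new names. The \emph{sum} of a family of trees is
formed by identifying their roots. An \emph{$r$-chain} is a sequence of nodes
$x_r,\dots,x_0$, each a child of the one before. To \emph{hang} an $r$-chain from
$x$, we add such a sequence of new nodes, with first node $x_r$ a child of $x$.
An $\omega$-chain is an infinite path.

The group $G(T)$ is generated by the nodes of $T$, with relations saying that
the root is $0$ and that $px$ is the parent of $x$. Each element is uniquely a
combination of nonroot nodes with coefficients in $\{0,\dots,p-1\}$, and its
height is the least rank of a node that occurs \cite{CH}, \cite{R}. Hence
$G(T)^\beta\cong G(T^\beta)$, and sums of trees give direct sums of groups. From
an $X$-c.e.\ tree $T$ we pass effectively to an $X$-computable copy of $G(T)$.

We write $u_\gamma(T)$ for $u_\gamma(G(T))$. The nonroot nodes of rank $\gamma$
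form a basis for the domain of (\ref{kernel}). This gives a counting rule.
Suppose that the nonroot nodes of finite rank are partitioned into chains
$x_r,\dots,x_0$ in which each $x_i$ has rank $i$. Then $u_r(T)$ is the number of
$r$-chains in the partition.

\section{Groups with prescribed invariants}

To pass through limit ordinals, we keep track of the names of nodes. Let $F$ be
a finite subtree of $U$. An isomorphism from $U$ onto another tree is
\emph{$F$-increasing} if it fixes the nodes of $F$ and strictly increases the
last entry of every other node. Such maps are closed under composition.

\begin{thm}\label{inversion}
Let $u:\omega\alpha\to\omega\cup\{\infty\}$ be uniform, and let
$\gamma<\delta=\gamma+\varepsilon\leq\alpha$. Given finite trees
$F\subseteq F'$ and an $X_\delta$-c.e.\ tree $U\supseteq F$, we can find an
$X_\gamma$-c.e.\ tree $T\supseteq F'$ such that
\begin{enumerate}
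\item $u_\rho(T)=u(\omega\gamma+\rho)$ for all $\rho<\omega\varepsilon$, and
\item there is an $F$-increasing isomorphism from $U$ onto $T^\varepsilon$.
\end{enumerate}
An index for $T$ is obtained effectively from the data, including the indices
for~$u$.
\end{thm}

By 1, the root of $T$ has rank at least $\omega\varepsilon$. Outside this
section, $F$ and $F'$ will consist of the root alone. The proof uses two lemmas.

\begin{lem}\label{pi}
If $U\supseteq F$ is a $Y'$-c.e.\ tree, then we can effectively find a
$\Pi^0_1(Y)$ tree that is the image of $U$ under an $F$-increasing isomorphism.
Its nodes outside $F$ have even last entries.
\end{lem}

\begin{proof}
Write $U$ in $\Sigma^0_2(Y)$ form with unique witnesses. Let $m>0$ exceed all
entries of nodes of $F$. Let $j$ fix $F$, and for $x^\frown a\in U-F$ with
witness $w$, put $j(x^\frown a)=j(x)^\frown 2(m+\langle a,w\rangle)$. A string is
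in the range just in case it has the right form and all the witnesses it
displays are correct.
\end{proof}

The second lemma is a version of the inductive step of \cite{Kh} and \cite{AKO}.

\begin{lem}\label{onestep}
Theorem~\ref{inversion} holds when $\delta=\gamma+1$.
\end{lem}

\begin{proof}
We work relative to $X_\gamma$, writing $u(r)$ for $u(\omega\gamma+r)$ and $f$
for $f_\gamma$. By Lemma~\ref{pi}, we may replace $U$ by a $\Pi^0_2$ tree and aim
for $T^1=U$. Take a computable sequence of finite trees $Q_s$, with $Q_0=F'$,
such that $x\in U$ iff $x\in Q_s$ for infinitely many $s$. We may suppose that
the nodes of $Q_s-F'$ have even last entries. Auxiliary nodes will be given large
odd last entries.

We may assume $f(n,s)\geq n$. Put $k_{-1,s}=0$ and $k_{i,s}=f(n_{i,s},s)$, where
$n_{i,s}=n_{i,s-1}$ if $s>0$ and $f(n_{i,s-1},s)>k_{i-1,s}$, and
$n_{i,s}=k_{i-1,s}+1$ otherwise. Then $k_{i,s}$ is strictly increasing in $i$ and
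nondecreasing in $s$. By induction on $i$, it has a finite limit $k_i$, and
$u(k_i)>0$. The set $D=\{k_i:i\in\omega\}$ is $\Delta^0_2$. Using unique
witnesses, take a $\Pi^0_1$ set $P$ of pairs in which exactly $u(r)-\chi_D(r)$
pairs have first coordinate $r$.

At each stage, the nonroot nodes built so far are partitioned into chains. Some
chains carry numbers, no two the same. A \emph{fresh} number is one greater than
all those in use. At stage $s$, we do the following.
\begin{enumerate}
\item Add the nodes of $Q_s$, and go through its nonroot nodes $x$, taking
children before parents. If $x$ was already present, it is the first node of a
numbered chain. Remove it from that chain, and let the remainder keep the
number. In either case, let $x$ begin a new chain with a fresh number.
\item If the $s$th pair is $(r,w)$, hang an unnumbered $r$-chain for it from the
root. If the pair belonging to an unnumbered $r'$-chain has been seen to lie
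outside $P$, give that chain a fresh number greater than $r'$.
\item If the number $s$ is not in use, give it to a new $0$-chain hung from the
root.
\item For each $i$ in use, lengthen chain number $i$ at its end to a
$k_{i,s}$-chain.
\end{enumerate}
Throughout, the first node of a numbered chain is a child either of the root or
of the first node of a chain with a greater number.

A nonroot node of $U$ begins arbitrarily long chains, so it has infinite rank.
Every other nonroot node eventually stays in one chain. Chain number $i$ loses
its first node at most once, and it ends as a $k_i$-chain. Any other children of
its final first node begin chains with smaller numbers. By induction on $i$, this
node has rank $k_i$. The chains that stay unnumbered correspond to the pairs in
$P$. Thus $T^1=U$, and the counting rule gives $u_r(T)=u(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inversion}]
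We use effective transfinite recursion on $\delta$. We read any index as naming
the tree generated by $F$ and the strings enumerated, so the procedure is total.
If $\delta=\beta+1$ with $\beta>\gamma$, apply Lemma~\ref{onestep} at $\beta$,
and then the procedure for $\gamma<\beta$.

Suppose $\delta$ is a limit. Take a computable sequence
$\gamma=\gamma_0<\gamma_1<\cdots$ with limit $\delta$. Apply Lemma~\ref{pi} to
replace $U$ by a $\Pi^0_1(Z_\delta)$ tree. Then $U=\bigcap_nU_n$, for a
decreasing sequence of trees $U_n$ uniformly computable in $X_{\gamma_n}$. Let
$F'=B_0\subseteq B_1\subseteq\cdots$ be a computable sequence of finite trees
with union $\omega^{<\omega}$. Put
\[
F_n=B_n\cap U_n,\qquad F_0'=F',\qquad F'_{n+1}=F_n\cup F_{n+1}.
\]
The oracle $X_{\gamma_n}$ computes $F_n$ and $F_n'$. By the Recursion Theorem,
there are uniformly $X_{\gamma_n}$-c.e.\ trees $V_n$ such that $V_n$ is the
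output of the procedure for $\gamma_n<\gamma_{n+1}$, applied to
$F_n\subseteq F'_n$ and $V_{n+1}$. Note that
$V_{n+1}\supseteq F'_{n+1}\supseteq F_n$. Let $j_n:V_{n+1}\to V_n$ be the
resulting $F_n$-increasing map, and let $T=V_0$.

If $\gamma_n=\gamma+\varepsilon_n$, then $j_0\cdots j_{n-1}$ maps $V_n$
isomorphically onto $T^{\varepsilon_n}$. This proves~1. It also shows that the
nodes of $T^\varepsilon$ correspond to the sequences $(x_n)$ with $x_n\in V_n$
and $j_n(x_{n+1})=x_n$. In such a sequence of nonroot nodes, the last entry drops
whenever $x_{n+1}\notin F_n$, and otherwise $x_{n+1}=x_n$. So the sequence is
eventually constant, with value in $U$. Conversely, each $x\in U$ lies in almost
all $F_n$, so it is the eventual value of exactly one sequence. The map
$x\mapsto x_0$ is an isomorphism from $U$ onto $T^\varepsilon$ that fixes $F$ and
lowers no last entry. Composing with the map from Lemma~\ref{pi}, we get 2.
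\end{proof}

\section{Scott sentences and index sets}

\subsection{Uniform groups}

We begin with the top. For reduced $\C$, the next lemma is essentially in
\cite[Section 5]{CHKM}.

\begin{lem}\label{top}
Let $\C$ be the direct sum of a bounded group and a divisible group.
\begin{enumerate}
\item Some computable $\Gamma(\C)$ sentence determines $\C$ among groups.
\item If $S$ is $\Gamma^0(\C)$ relative to $X$, then there are uniformly
$X$-c.e.\ trees $U_n$ such that $G(U_n)\cong\C$ iff $n\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, Cases 1 and 2 are clear. A group $G$ with $G[p]$ finite is a finite sum of
cyclic and quasicyclic groups, and it is determined by the orders of the
subgroups $G[p^n]$. Each order is specified by a finitary $\dS_1$ sentence. So if
no $c_j$ is infinite, we have a computable $\Pi_2$ description.

Otherwise, let $j$ be greatest with $c_j=\infty$. If $j<\omega$, we specify in
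the same way the orders of the subgroups $(p^{j+1}G)[p^n]$, and we say that
$(p^jG)[p]$ is infinite. If $j=\omega$, we take $N$ with $p^N\C$ divisible, and
we say that $p^NG$ is divisible and $(p^NG)[p]$ is infinite. These statements are
computable $\Pi_2$. It remains to say that $u_i(G)=c_i$ for the finitely many
$i<j$, or $i<N$. Since ``$u_i(G)>t$'' is $\Sigma_2$, this is $\Pi_2$ if $c_i=0$,
it is $\dS_2$ if $0<c_i<\infty$, and it is $\Pi_3$ if $c_i=\infty$.

For 2, let $T$ be the tree with $c_i$ $i$-chains hung from the root for each
$i\leq\omega$, so that $G(T)\cong\C$. In Case 1, add a node to the root if $n$
leaves $S$. In Case 2, let $S=S_1-S_2$ with $S_1,S_2$ c.e.\ in $X$. Enumerate $T$
when $n$ enters $S_1$, and add one more node if $n$ enters both sets. In Case 3,
take an approximation in which $n\in S$ iff $n$ appears to be in $S$ infinitely
often. Enumerate one more node of $T$ at each such stage. If $n\notin S$, the
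group is finite.

In Cases 4 and 5, fix $i<j$ with $c_i>0$ and $c_j=\infty$, taking $c_i=\infty$ in
Case 5. There are uniformly $\Sigma^0_2(X)$ sets $W_n$ with $|W_n|=c_i$ iff
$n\in S$. Indeed, in Case 4 we have $S=S_1-S_2$ for $\Sigma^0_2(X)$ sets, and we
let $W_n$ have size $0$, $c_i$, or $c_i+1$, according as $n\notin S_1$,
$n\in S_1-S_2$, or $n\in S_1\cap S_2$. In Case 5 we have $n\in S$ iff
$\forall t\,R(n,t)$, where $R$ is $\Sigma^0_2(X)$, and we let
$W_n=\{t:(\forall t'\leq t)R(n,t')\}$. Unique witnesses give uniformly
$\Pi^0_1(X)$ sets $P_n$ with $|P_n|=|W_n|$. Start with $T$ minus its $i$-chains.
For each $w$, hang an $i$-chain from the root, and lengthen it to a $j$-chain if
$w$ leaves $P_n$. The resulting group is $\C$ with $c_i$ replaced by $|W_n|$.
\end{proof}

\begin{prop}\label{upper}
If $\A$ is an infinite computable group and $\alpha=\alpha(\A)$ is computable,
then $\A$ has a computable $\Gamma(\A)$ Scott sentence.
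\end{prop}

\begin{proof}
The axioms for Abelian $p$-groups are computable $\Pi_2$. Take the sentence
describing the top, and restrict its quantifiers to $G^\alpha$. The result is
computable $\Gamma(\A)$. For $\beta<\alpha$, there is a computable
$\Sigma_{2\beta+2}$ sentence $\varphi_{\beta,r,t}$ saying that
$u_{\omega\beta+r}(G)>t$. Its truth in $\A$ is a $\Sigma^0_{2\beta+2}$ fact. We
can therefore find a computable $\Sigma_{2\beta+2}$ sentence $\tau_{\beta,r,t}$,
built from $\top$ and $\bot$, that is true iff $\A\models\varphi_{\beta,r,t}$
\cite[Chapter 7]{AK}. The conjunction of all the sentences
$\varphi_{\beta,r,t}\leftrightarrow\tau_{\beta,r,t}$ is computable
$\Pi_{2\alpha+1}$, and it fixes the invariants below $\omega\alpha$. Together,
these sentences determine $\A$.
\end{proof}

\begin{thm}\label{index}
If $\A$ is an infinite uniform group, then $I(\A)$ is $m$-complete
$\Gamma^0(\A)$.
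\end{thm}

\begin{proof}
Proposition~\ref{upper} gives the upper bound. For completeness, let $S$ be
$\Gamma^0(\A)$, and let $\C=\A^\alpha$ be the top. By (\ref{levels}), $S$ is
$\Gamma^0(\C)$ relative to $X_\alpha$. Take $X_\alpha$-c.e.\ trees $U_n$ as in
Lemma~\ref{top}. If $\alpha=0$, we are done. Otherwise, Theorem~\ref{inversion}
gives uniformly c.e.\ trees $T_n$ that have the invariants of $\A$ below
$\omega\alpha$ and satisfy $T_n^\alpha\cong U_n$. Then $G(T_n)\cong\A$ iff
$n\in S$.
\end{proof}

Everything so far relativizes, with an arbitrary set in place of $X_0$.

\begin{thm}\label{scott}
Every infinite group $\A$ has Scott complexity $\Gamma(\A)$. The Scott
complexities of infinite groups are exactly $\Pi_\gamma$ and $\dS_\gamma$, for
countable successor ordinals $\gamma\geq2$. Each is attained by a reduced group.
\end{thm}

\begin{proof}
Let $\varphi$ be a Scott sentence for $\A$, of some form $\Gamma$. Take an oracle
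relative to which $\A$, $\alpha(\A)$, and the Ulm sequence are computable, and
$\varphi$ is computable $\Gamma$. Relative to this oracle, $\A$ is uniform. So
$\A$ has a $\Gamma(\A)$ Scott sentence, and its relativized index set is both
$m$-complete $\Gamma^0(\A)$ and in $\Gamma^0$. Hence $\Gamma$ includes
$\Gamma(\A)$.

By Theorem~\ref{inversion}, relativized and with $u$ constantly $\infty$, every
top occurs with every countable $\alpha$. Each of the five cases includes reduced
tops. Finally, every successor ordinal has the form $2\alpha+1$ or $2\alpha+2$.
\end{proof}

\subsection{Groups of small length}

When $\alpha(\A)$ is finite, we need no hypothesis of uniformity.

\begin{thm}\label{finite}
Let $\A$ be an infinite computable group with $\alpha=\alpha(\A)$ finite.
\begin{enumerate}
\item If the reduced part of $\A$ has a computable copy, then $\A$ is uniform,
and $I(\A)$ is $m$-complete $\Gamma^0(\A)$.
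\item Otherwise, $\alpha>0$, the top is divisible of infinite rank, and $I(\A)$
is $m$-complete $\Pi^0_{2\alpha+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first recall how Khisamiev's functions arise. Let $G$ be computable, let
$\beta<\alpha(G)$, and let $H=G^\beta$. We claim that a function $f_\beta$ as in
Definition~\ref{uniform}(b) exists unless $H^1$ is divisible of infinite rank. If
$H^1$ is not divisible, fix $a$ of height exactly $\omega$ in $H$, and search for
$z_n\in H$ of height at least $n$ with $pz_n=a$. If $H^1[p]$ is finite, search for
$z_n\in H[p]-H^1[p]$ of height at least $n$. In both cases $z_n$ has finite height
in $H$, and the invariant at that height is nonzero by (\ref{gap}). Let
$f_\beta(n,s)$ approximate this height from below.

It follows that a computable reduced group with finite $\alpha$ is uniform. Since
$\A$ has the same invariants as its reduced part, this proves 1.

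If $\A$ is uniform, its reduced part has a computable copy by
Theorem~\ref{inversion}. So in 2, some $f_\beta$ fails to exist. By the claim,
$\beta=\alpha-1$. Moreover, in \emph{every} computable $G$ with the invariants of
$\A$ below $\omega\alpha$, the subgroup $G^\alpha$ is divisible of infinite rank.
These invariants thus determine $\A$ among computable groups, and $I(\A)$ is
$\Pi^0_{2\alpha+1}$.

For completeness, let $n\in S$ iff $\forall t\,R(n,t)$, where $R$ is
$\Sigma^0_2(X_\beta)$. Put $w_n(r)=u_{\omega\beta+r}(\A)$ if
$(\forall t\leq r)R(n,t)$, and $w_n(r)=0$ otherwise. Take uniformly
$\Pi^0_1(X_\beta)$ sets $P_n$ with exactly $w_n(r)$ pairs having first coordinate
$r$. Let $U_n$ have infinitely many $\omega$-chains and, for each pair $(r,w)$,
an $r$-chain that becomes infinite if the pair leaves $P_n$. Then
$G(U_n)\cong\A^\beta$ iff $n\in S$. The invariants of $\A$ below $\omega\beta$
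are uniform, so we finish as in Theorem~\ref{index}.
\end{proof}

\subsection{Index sets within a class}

The results in \cite{CHKM} are stated \emph{within} the class $K$ of reduced
groups of the same length as $\A$. This means that the upper bound need only be
correct on indices for members of $K$, while the reductions must produce members
of $K$. That version extends as well.

\begin{prop}
Let $\A$ be an infinite reduced uniform group, with $\alpha=\alpha(\A)$ and top
$\C$. Within $K$, the set $I(\A)$ is $m$-complete
\begin{enumerate}
\item $\Gamma^0(\A)$, if $\C$ is not cyclic;
\item $\Pi^0_{2\alpha+1}$, if $\C$ is cyclic and nonzero, or if $\C=0$ and
$\alpha$ is a successor;
\item $\Pi^0_\alpha$, if $\C=0$ and $\alpha$ is a limit.
\end{enumerate}
\end{prop}

\begin{proof}
For 1, in Lemma~\ref{top} we enumerate a longest chain of $T$ at the start, and
in Case 2 we make the extra node a child of the root. Then all $G(U_n)$ have the
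length of $\C$. If $\C\cong\mathbb{Z}_{p^N}$ with $N>0$, then within $K$ it is
enough to say that the top has at most $p^N$ elements. For completeness, start
with $T$, and add a child of the root if $n$ leaves the given
$\Pi^0_1(X_\alpha)$ set.

Suppose $\C=0$. Within $K$, we need only specify the invariants below
$\omega\alpha$. This is $\Pi^0_{2\alpha+1}$, and it is $\Pi^0_1(Z_\alpha)$ for
limit $\alpha$. For $S$ in the stated class, write $n\in S$ iff $R(n,\beta,i)$
holds for all $\beta<\alpha$ and $i<\omega$, where $R(\cdot,\beta,\cdot)$ is
uniformly $\Sigma^0_2(X_\beta)$. Let $k^\beta_0<k^\beta_1<\cdots$ be obtained from
$f_\beta$ as in Lemma~\ref{onestep}. Change the invariant of $\A$ at
$\omega\beta+k^\beta_{2i+1}$ to $0$ whenever $R(n,\beta,i)$ fails. The numbers
$k^\beta_{2i}$ show that the new sequence is uniform, with indices computable
from $n$. Now apply Theorem~\ref{inversion} to the one-node tree.
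\end{proof}

\section{Groups with simpler index sets}

We now show that Theorem~\ref{index} needs its hypothesis whenever $\alpha$ is
infinite. Let $\Gamma_-(\A)$ be the form $\Gamma(\A)$ with its subscript lowered
by one.

\begin{thm}\label{drop}
Let $\alpha$ be an infinite computable ordinal, and let $\C$ be the direct sum of
a bounded group and a divisible group. There is a computable group $\A$, with
$\alpha(\A)=\alpha$ and top $\C$, such that $I(\A)$ is $m$-complete
$\Gamma_-^0(\A)$.
\end{thm}

Note that $\A$ is reduced if $\C$ is. Write $\alpha=\lambda+M$, with $\lambda$ a
limit and $M$ finite. Fix a computable sequence $0=\alpha_0<\alpha_1<\cdots$ with
limit $\lambda$. Put $Y_n=X_{\alpha_n}$ and $Z=Z_\lambda$, and define $\delta_n$
and $\lambda_n$ by
\[
\alpha_n+\delta_n=\alpha_{n+1},\qquad \alpha_n+\lambda_n=\lambda .
\]
For a computable group $G$, the subgroup $G^\lambda$ is in general only
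co-c.e.\ in $Z$. We shall choose invariants that make it computable in $Z$.

\begin{prop}\label{main}
There is a $Z$-computable function $u:\omega\lambda\to\{0,\infty\}$ such that the
class $K_u$ of groups with invariants $u$ below $\omega\lambda$ has the following
properties.
\begin{enumerate}
\item If $G\in K_u$ has index $e$, $y\in G$, and $n=\max(e,y)$, then
$y\in G^\lambda$ iff $y\in G^{\alpha_n+1}$.
\item From a $Z$-c.e.\ tree $U$, we can effectively find a computable
$G\in K_u$ with $G^\lambda\cong G(U)$.
\end{enumerate}
The zeros of $u$ are the ordinals $\omega\alpha_n+r$ with $r\in E_n$, for certain
finite sets $E_n$.
\end{prop}

The idea for 1 comes from (\ref{gap}). Suppose that $z$ appears to have height
$r$, while $pz$ has much greater height. If we withhold the invariant at $r$, then
either $z$ turns out to have greater height or the group is not in $K_u$. We do
this repeatedly, to a whole well-founded tree of elements $z$ below $y$. The
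groups we build for 2 are under the same pressure. We arrange the withheld numbers
so that these groups can respond without acquiring unwanted elements of height
$\omega\lambda$ or more.

\subsection{Choosing the invariants}

Fix $n$. We work with oracle $Y_n$, and we write $\delta=\delta_n$ and
$\theta=\omega(\delta+1)$. We use a number $N_n$, computable uniformly from $Y_n$,
which is defined in (\ref{N}) from the constructions for smaller $n$. Fix a
computable list $\xi_0,\xi_1,\dots$ of the ordinals below $\theta$, with
$\xi_0=\omega$ and $\xi_{2j+1}=j$.

An \emph{opponent} is a pair $(e,y)$ with $e,y\leq n$. If $e$ is an index for a
group $G$, then $H=G^{\alpha_n}$ is $Y_n$-computable, and the relation ``$z$ has
height at least $r$ in $H$'' is $Y_n$-c.e. For other $e$ we use the same
algorithms, and it does not matter how they behave.

The construction consists of \emph{runs} of one procedure. Each run has a set $O$
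of opponents. When it starts, it chooses a \emph{floor} $a$ greater than $N_n$ and
all floors and values used so far. It then performs \emph{rounds} $t=0,1,\dots$,
separated by \emph{checks}. The rounds of all runs take place one at a time, and
we call the $s$th of them \emph{stage $s$}.

\bigskip\noindent\textbf{Rounds.} After round $t$, the run has a finite set of
\emph{labels}, which are ordinals below $\theta$. Each label $\eta$ has a
\emph{value} $v_t(\eta)\in\omega$. Initially there are no labels. Round $t$,
performed at stage $s$, has two steps.
\begin{enumerate}
\item If $\xi_t$ is not yet a label, make it one. In this case, let
$\xi_t=\eta_0<\eta_1<\dots<\eta_m$ be the labels from $\xi_t$ on. Put
\[
v_t(\eta_{i-1})=v_{t-1}(\eta_i)-1\qquad(1\leq i\leq m),
\]
and give $\eta_m$ a new value. We say that $\eta_1,\dots,\eta_m$ \emph{move}. Old
labels that do not move keep their values.
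\item Take $q$ greater than $s$ and all values used before this stage. Add $q$
labels, in increasing order and with new values, each at least $\omega\delta$ and
above all the present labels. These are the \emph{spare labels} of the round.
\end{enumerate}
A \emph{new value} for the $j$th label, counting from $0$, is chosen to exceed all
earlier floors and values by at least $2j+3$.

Once it is defined, the value in position $j$ changes only by dropping by $1$ in
step~1. This cannot happen after round $2j+1$, when $0,\dots,j$ are all labels.
Therefore $v_t$ is strictly increasing, with values at least $a+2$ and with gaps
of at least $2$. So a label that moves gets a greater value. Each finite label
moves finitely often. If the run has infinitely many rounds, then each infinite
label moves infinitely often, and its value tends to infinity.

Put $b_0=a$ and $b_t=v_{t-1}(\omega)$ for $t>0$. After round $t$, the
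\emph{window} of the run is $[a,b_t)$, and the run \emph{withholds} the numbers in
$[b_t,\max v_t]$ that are not values of $v_t$. If $\eta$ moves, the label just
below it receives the value $v_{t-1}(\eta)-1$. Hence
\begin{equation}\label{withheld}
\text{if $\eta\geq\omega$ moves in round $t$, then all of
$[v_{t-1}(\eta),v_t(\eta))$ is withheld.}
\end{equation}

\bigskip\noindent\textbf{Checks.} After round $t$, the run checks each
$(e,y)\in O$ in turn. For this opponent it keeps elements $z_\sigma\in H$, indexed
by strictly decreasing sequences $\sigma$ of infinite labels, with
$z_\emptyset=y$. The check goes through the nonempty such sequences
$\sigma=\tau^\frown\eta$, shorter ones first.
\begin{itemize}
\item If $z_\sigma$ is not yet defined, it searches for $z_\sigma$ with
$pz_\sigma=z_\tau$ and with height at least $v_t(\eta)$ in $H$.
\item If $z_\sigma$ is already defined, it waits to see that its height is at
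least $v_t(\eta)$.
\end{itemize}
In parallel with the check, we execute a new run with opponents $O-\{(e,y)\}$.
When the check ends, that run is \emph{cancelled}, along with all runs below it.
When all the checks have ended, round $t+1$ is performed.

\bigskip

We start one run, with all the opponents. A run that is never cancelled either has
infinitely many rounds or stays forever in one check. In the second case we call
it \emph{stuck}, and the run started for that check is never cancelled. A run
without opponents cannot be stuck. So the runs that are never cancelled form a
finite sequence, in which the last has infinitely many rounds and the others are
stuck. We call the last one the \emph{true run}.

Let $E_n$ be the finite set of numbers withheld by stuck runs after their final
rounds. Each run in our sequence has its floor above the final values of the runs
before it. This gives the first two of the following facts.
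\begin{enumerate}
\item[(E1)] The elements of $E_n$ lie above $N_n$ and below the floor of the true
run.
\item[(E2)] $E_n$ contains no final value of a stuck run, and no number in its
final window.
\item[(E3)] $E_n$ is the pointwise limit of the $Y_n$-computable sets $E_{n,s}$ of
numbers withheld by the runs in progress at stage $s$.
\end{enumerate}
For (E3), note that after round $t$ of the true run, neither it nor any run below
it withholds a number less than $b_t$, and $b_t\to\infty$.

Given $d$, consider the first round of the true run at a stage $s\geq d$. Define
$g_n(d)$ so that the greatest label after that round is
$\omega\delta+(g_n(d)-1)$. Since $Y_n''$ can identify the true run, $g_n$ is
computable uniformly from $Y_{n+1}$. We put
\begin{equation}\label{N}
N_n=\max\{g_{n-1}\circ\dots\circ g_m(d):m,d\leq n\},
\end{equation}
where the empty composition is the identity. This completes the definition of the
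sets $E_n$, and so of $u$. By (E3), $u$ is $Z$-computable.

Part 1 of Proposition~\ref{main} follows by applying the next lemma for
$n,n+1,\dots$.

\begin{lem}\label{force}
Suppose $G\in K_u$ has index $e$, and $e,y\leq n$. If $y\in G^{\alpha_n+1}$, then
$y\in G^{\alpha_{n+1}+1}$.
\end{lem}

\begin{proof}
We compute heights in $H=G^{\alpha_n}$, so $h(y)\geq\omega$. Suppose that some run
is stuck checking $(e,y)$ after round $t$, at the sequence
$\sigma=\tau^\frown\eta$. Either $z_\tau=y$, or the check has already passed
$\tau$, whose last label is greater than $\eta$. In both cases
$h(z_\tau)>v_t(\eta)$. A search for a new $z_\sigma$ would therefore succeed. So
$z_\sigma$ passed the previous check, and its height $r$ satisfies
$v_{t-1}(\eta)\leq r<v_t(\eta)$. By (\ref{withheld}), $r\in E_n$. But
$h(pz_\sigma)>r+1$, so $u_r(H)>0$ by (\ref{gap}). This contradicts $G\in K_u$.

Hence $(e,y)$ is an opponent of the true run. That run defines $z_\sigma$ for
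every decreasing sequence $\sigma$ from $[\omega,\theta)$, and all these elements
have infinite height. By induction on $\eta$, we get
$h(z_{\tau^\frown\eta})\geq\eta$. So $h(y)\geq\theta$, and
$y\in H^{\delta+1}=G^{\alpha_{n+1}+1}$.
\end{proof}

\subsection{Building the groups}

Call a tree $T$ \emph{$n$-harmless} if $T^{\lambda_n}$ consists of the root alone
and $u_\rho(T)=0$ whenever $u(\omega\alpha_n+\rho)=0$. Sums of $n$-harmless trees
are $n$-harmless. If $T$ is $n$-harmless, then $T^{\delta_n}$ is
$(n+1)$-harmless. A tree has \emph{depth at most $d$} if all its nodes have length
at most $d$. Such a tree is $n$-harmless iff its invariants vanish on $E_n$.

A run can copy a tree slowly, using only its window. Let $a$ be the floor of the
run. For a tree $R$, let $R^+$ be the result of hanging an $a$-chain from every
node. Suppose $R$ is $Y_n$-c.e. We say that the run \emph{feeds $R$ to} a node $x$
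if, at each round $t$ with $b_t>a$, it extends the part of $R^+$ attached at $x$ to
$P_t^+$. Here $P_t$ is the finite subtree of $R$ consisting of the nodes of length
less than $b_t-a$ that are enumerated by step $t$. Feeding has two properties.
\begin{enumerate}
\item[(F1)] The root of $P_t^+$ has rank at most $b_t$. The other nodes can be
partitioned as in the counting rule, into $r$-chains with $r$ in the window.
\item[(F2)] The true run attaches all of $R^+$. We have $(R^+)^1=R^1$, and
$u_r(R^+)=0$ for $r<a$.
\end{enumerate}
For the partition in (F1), link each nonroot node of positive rank to one child
whose rank is one less. A node of rank less than $a$ is the only child of a nonroot
node, so it does not begin a chain.

The work of a cancelled run has to be disposed of. The next lemma does this, and it
is the main step.

\begin{lem}\label{absorb}
Given $n$, $d$, and a $Y_n$-c.e.\ tree $B$ of depth at most $d$, we can effectively
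find $Y_n$-c.e.\ trees $L_x$, for $x\in B$, such that attaching $L_x$ at each $x$
gives an $n$-harmless tree $L(n,d,B)$.
\end{lem}

\begin{proof}
By the Recursion Theorem, the procedure for $n$ may call the procedure for $n+1$.
If $d\leq N_n$, we attach nothing, and $B$ is $n$-harmless by (E1).

Suppose $d>N_n$. We extend $B$ to a tree $L$ during the stages $s\geq d$. The tree
present at a given stage may be infinite. It is uniformly $Y_n$-c.e., and the
instructions for that stage are applied to each node as the node is enumerated. The
tree is worked on by one run at a time, its \emph{owner}. If at stage $s\geq d$
there is no owner yet, or the last owner has been cancelled, then the run
performing the current round becomes the owner.

\medskip\noindent\emph{Taking ownership.} Suppose a run becomes the owner in its
round $t$. The depth of the present tree is at most the number of spare labels of
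this round, as we check below. We forget the designations made by earlier owners,
and we declare every nonroot node to be a \emph{head}. A head of length $k$ gets
the $k$th greatest spare label. From each head, with label $\eta$, we hang a
$(v_t(\eta)-1)$-chain, called its \emph{tail}.

\medskip\noindent\emph{Later rounds.} Suppose that the label $\eta_i$ of a head $x$
moves in a later round $t$ of the owner, in the notation of step 1. The first node
of the tail of $x$ becomes a head with label $\eta_{i-1}$, and the rest of that
tail becomes its tail. This is a $(v_t(\eta_{i-1})-1)$-chain, by the rule for
values. We hang a new tail from $x$, a $(v_t(\eta_i)-1)$-chain.

\medskip\noindent\emph{Preparing the next level.} Let $J$ consist of the root and
all nodes that ever become heads with label at least $\omega\delta$ under this
owner. The parent of a head is the root or a head with a greater label. So $J$ is a
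tree of depth at most $d'$, where $\omega\delta+(d'-1)$ was the greatest label when
the run took ownership. At that time we can find $d'$ and a $Y_n$-c.e.\ index for
$J$. The procedure for $n+1$ gives the $Y_{n+1}$-c.e.\ trees $L'_x$, for $x\in J$,
that make up $L(n+1,d',J)$. Apply Theorem~\ref{inversion}, with all invariants
$\infty$, to get $Y_n$-c.e.\ trees $R_x$ with $R_x^\delta\cong L_x'$. The owner
feeds $R_x$ to $x$, beginning in the round in which $x$ enters $J$. It never makes
the fed nodes heads.

\medskip

We verify that this works. After each round $t$ of the owner, a head with label
$\eta$ has rank exactly $v_t(\eta)$ in the present tree. Its tail gives it this
rank. Its children that are heads have smaller values. Anything fed to it does not
raise the rank, by (F1), since in that case $b_t\leq v_t(\omega)\leq v_t(\eta)$.
Thus the present tree has depth at most $\max v_t+1$. Together with $d\leq s$, this
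shows that each owner has enough spare labels. Also, by the counting rule and (F1),
the nonzero invariants of the present tree are at values of the owner or in its
window.

Consider the first round of the true run at a stage $s\geq d$. The only runs then
in progress are the true run and the stuck runs. So after this round $L$ has an
owner that is never cancelled. If this owner is stuck, then $L$ has bounded depth,
and it is $n$-harmless by (E2).

Suppose the final owner is the true run, with floor $a$. It took ownership in the
round just considered, so $d'=g_n(d)$. A node of $L$ of rank $r<a$ lies in a tail
or in an $a$-chain added by feeding, and it is never the first node there. So it is
the only child of a nonroot node. Hence $u_r(L)=0$ for $r<a$, and by (E1) this
covers $E_n$.

A head with a finite label has finite rank in $L$, since its value settles. A head
with label $\eta\in[\omega,\omega\delta)$ is not fed, and each of its children
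either has finite rank or is a head with a smaller label. By induction, it has rank
at most $\eta$. Each $x\in J$ has rank at least $\omega\delta$, because of $R_x$.
Using (F2), we conclude that
\[
L^\delta\cong L(n+1,g_n(d),J).
\]
The function $u$ has no zeros in $[\omega(\alpha_n+1),\omega\alpha_{n+1})$. So $L$
is $n$-harmless provided that $L(n+1,g_n(d),J)$ is $(n+1)$-harmless.

We have shown that the conclusion holds for $(n,d)$ and all $B$ if $d\leq N_n$, and
also if it holds for $(n+1,g_n(d))$ and all $B$. Start from any pair $(m,d)$, and
put $d_m=d$ and $d_{n+1}=g_n(d_n)$. For $n=\max(m,d)$, we have $d_n\leq N_n$ by
(\ref{N}). A finite downward induction completes the proof.
\end{proof}

\begin{lem}\label{descend}
Let $n<m$, and write $\alpha_m=\alpha_n+\varepsilon$. From a $Y_m$-c.e.\ tree $V$,
we can effectively find a $Y_n$-c.e.\ tree $T=\Phi_{n,m}(V)$ such that
\begin{enumerate}
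\item $u_\rho(T)=u(\omega\alpha_n+\rho)$ for $\rho<\omega\varepsilon$, and
\item $T^\varepsilon$ is isomorphic to the sum of $V$ and an $m$-harmless tree.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to treat $m=n+1$ and compose. By Theorem~\ref{inversion}, there is a
$Y_n$-c.e.\ tree $R$ with $R^{\delta_n}\cong V$ and with all invariants below
$\omega\delta_n$ infinite. Let $T$ be the sum of the following trees.
\begin{itemize}
\item For each run, take a root to which the run feeds $R$. If the run is
cancelled, extend the finite tree built so far to an $n$-harmless tree, by
Lemma~\ref{absorb}.
\item For each pair $(r,s)$, take a root with an $r$-chain hung from it. If we see
$r\in E_{n,s'}$ for some $s'\geq s$, extend this to an $n$-harmless tree.
\end{itemize}
The true run contributes $R^+$, whose invariants vanish on $E_n$ by (E1) and (F2).
All the other summands are $n$-harmless. For stuck runs this follows from (E2) and
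(F1), and for pairs it follows from (E3). If $r\notin E_n$, then by (E3) infinitely
many of the $r$-chains are left alone, so $u_r(T)=\infty$. The remaining assertions
follow from $(R^+)^1=R^1$.
\end{proof}

\begin{proof}[Proof of Part 2 of Proposition~\ref{main}]
Since $U$ is $Z$-c.e., it is the union of an increasing sequence of finite trees
$U_n$, with canonical indices computable uniformly from $Y_n$. By slowing the
enumeration, we may suppose that $U_0$ is the root alone, and that each nonroot
node of $U_{n+1}$ has its parent in $U_n$. For $\sigma\in U$, let $n(\sigma)$ be
least with $\sigma\in U_{n(\sigma)}$.

Using the Recursion Theorem, define $Y_n$-c.e.\ trees $T(\sigma,n)$ as follows. Let
$V(\sigma,m)$ have one child of the root for each child $\tau$ of $\sigma$ in
$U_m-U_{m-1}$, with $T(\tau,m)$ attached at that child. Let $T(\sigma,n)$ be the
sum of the trees $\Phi_{n,m}(V(\sigma,m))$ for $m>n$.

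We claim that $u_\rho(T(\sigma,n))=u(\omega\alpha_n+\rho)$ for
$\rho<\omega\lambda_n$. Where $u$ is infinite, a summand with large $m$ shows this.
In particular, the root of $T(\sigma,n)$ has rank at least $\omega\lambda_n$. It
follows that the invariants of $V(\sigma,m)$ below $\omega\lambda_m$ are the sums of
those of the attached trees $T(\tau,m)$. Now fix a zero $\omega\alpha_k+r$ of $u$.
We show that the corresponding invariant of $T(\sigma,n)$ vanishes, for all
$\sigma$, by downward induction on $n\leq k$. The summands with $m>k$ contribute
nothing, by Part 1 of Lemma~\ref{descend}. Those with $m\leq k$ contribute nothing,
by Part 2 and the inductive hypothesis. This proves the claim.

For $\sigma\in U$, let $W_\sigma=T(\sigma,n(\sigma))^{\lambda_{n(\sigma)}}$.
Harmless trees contribute nothing to $W_\sigma$. So the root of $W_\sigma$ has one
child for each child $\tau$ of $\sigma$ in $U$, and the tree attached at this child
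is isomorphic to $W_\tau$. Matching nodes by induction on their length, we get
$W_\emptyset\cong U$. The required group is $G(T(\emptyset,0))$.
\end{proof}

\subsection{The index sets}

\begin{proof}[Proof of Theorem~\ref{drop}]
Let $\B$ be the group with $\B^M\cong\C$ and with all invariants below $\omega M$
infinite. If $M=0$, this is just $\C$. By Theorem~\ref{inversion}, $\B$ is given by
a c.e.\ tree. By Proposition~\ref{main}, there is a computable $\A\in K_u$ with
$\A^\lambda\cong\B$. Then $\alpha(\A)=\alpha$, and the top is $\C$. By
(\ref{levels}), the class $\Gamma^0_-(\A)$ is $\Gamma^0(\B)$ relative to $Z$.

For a computable group $G$ and $\gamma<\omega\lambda$, the oracle $Z$ decides
uniformly whether $u_\gamma(G)=u(\gamma)$. So the set of indices for members of
$K_u$ is $\Pi^0_1(Z)$. From such an index, Part 1 of Proposition~\ref{main} gives a
$Z$-computable index for $G^\lambda$. We have $G\cong\A$ iff $G\in K_u$ and
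$G^\lambda\cong\B$. By Lemma~\ref{top} or Proposition~\ref{upper}, a computable
$\Gamma(\B)$ sentence determines $\B$ among groups. Hence $I(\A)$ is
$\Gamma^0(\B)$ relative to $Z$.

For completeness, let $S$ be $\Gamma^0(\B)$ relative to $Z$. Lemma~\ref{top} and
Theorem~\ref{inversion}, relativized to $Z$, give uniformly $Z$-c.e.\ trees $U_n$
with $G(U_n)\cong\B$ iff $n\in S$. Part 2 of Proposition~\ref{main} gives uniformly
computable groups $\A_n\in K_u$ with $\A_n^\lambda\cong G(U_n)$. Then
$\A_n\cong\A$ iff $n\in S$.
\end{proof}

In Theorem~\ref{finite}(2), the index set is simple because a simple sentence
identifies the group among computable structures. There need be no such explanation
here.

\begin{cor}\label{pseudo}
There are computable reduced groups $\A$ and $\A'$, of lengths $\omega^2$ and
$\omega^2+1$, such that $I(\A)$ is $m$-complete $\Pi^0_\omega$, while every
$\Sigma_{\omega+1}$ sentence true in $\A$, computable or not, is true in $\A'$.
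\end{cor}

\begin{proof}
Take $\lambda=\omega$, and let $\A,\A'\in K_u$ be computable, with tops $0$ and
$\mathbb{Z}_p$. We have just calculated $I(\A)$. Suppose that a $\Sigma_{\omega+1}$
sentence $\varphi$ holds in $\A$ and fails in $\A'$. Relativize to an oracle that
makes $u$ and $\varphi$ computable, so that $u$ becomes uniform. Let $S$ be
$m$-complete $\Pi^0_{\omega+1}$ relative to this oracle. The proof of
Theorem~\ref{index} gives groups $\A_n$, uniformly computable in the oracle, with
$\A_n\cong\A$ for $n\in S$ and $\A_n\cong\A'$ for $n\notin S$. Then $\varphi$ shows
that $S$ is $\Sigma^0_{\omega+1}$ relative to the oracle, a contradiction.
\end{proof}

\subsection{Further remarks}

By Theorems~\ref{index} and~\ref{drop}, once $\alpha(\A)$ is infinite, it and the top
no longer determine the $m$-degree of $I(\A)$. We have not determined all the degrees
that occur for nonuniform groups. In particular, we do not know whether the index set
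of a computable reduced group of length $\omega^2$ must be $m$-complete in one of
$\Pi^0_\omega$ and $\Pi^0_{\omega+1}$. Our calculations of index sets also leave out
the computable groups of length $\omega_1^{CK}$, although Theorem~\ref{scott} applies
to them.

\end{document}
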